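\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsfonts,amsthm}
\usepackage[lmargin=2.5cm,rmargin=2.5cm,tmargin=3cm,bmargin=2.5cm,paper=a4paper]{geometry}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\nb}{\mathbf n}
\newcommand{\mb}{\mathbf m}
\newcommand{\wb}{\mathbf w}
\newcommand{\Ab}{\mathbf A}
\newcommand{\Xb}{\mathbf X}
\newcommand{\bb}{\mathfrak b}
\newcommand{\Eg}{\mathrm{E}^{\rm g.st}}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

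\title{A Short Proof of the Existence of\\ Surface Smectic States}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Fournais, Kachmar and Pan determined the leading order of the Landau-de\,Gennes energy in the surface smectic regime, together with the limiting distribution of the order parameter on the boundary. We give a short, self-contained proof of these results. It uses no partition of unity, no boundary coordinates and no global trial state. It requires only that the elastic constants be large compared with $\kappa^2$, rather than $\kappa^3|\ln\kappa|^2$, and it yields convergence of the director field in $H^1$ up to the boundary.
\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{The model}

This paper gives a new proof of the main theorems of Fournais, Kachmar and Pan \cite{FKP} on chiral liquid crystals. In the model of de\,Gennes \cite{deGe}, a sample filling a domain $\Omega\subset\R^3$ is described by an order parameter $\psi:\Omega\to\C$, which vanishes where the material is nematic, and by a director field $\nb:\Omega\to\mathbb S^2$. With the notation $\nabla_{\Ab}=\nabla-i\Ab$, the energy is $\mathcal E(\psi,\nb)=\mathcal G(\psi,\nb)+\mathcal F_N^+(\nb)+\mathcal L(\nb)$, where
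\begin{align*}
\mathcal G(\psi,\nb)&=\int_\Omega\Big\{|\nabla_{q\nb}\psi|^2-\kappa^2|\psi|^2+\frac{\kappa^2}2|\psi|^4\Big\}\,dx\,,\\
\mathcal F_N^+(\nb)&=\int_\Omega\Big\{K_1|\Div\nb|^2+K_2|\nb\cdot\curl\nb+\tau|^2+K_3|\nb\times\curl\nb|^2\Big\}\,dx\,,\\
\mathcal L(\nb)&=(K_2+K_4)\int_\Omega\Big\{{\rm tr}\big((D\nb)^2\big)-|\Div\nb|^2\Big\}\,dx\,.
\end{align*}
The Ginzburg-Landau parameter $\kappa$, the wave number $q$, the chirality $\tau$ and the elastic constants $K_1,K_2,K_3$ are positive. We write $\mathcal G(\psi,\nb;D)$ when the first integral is restricted to $D\subset\Omega$.

The product $q\tau$ acts like the strength of a magnetic field applied to a superconductor. On this basis Pan \cite{P} predicted a state in which smectic order survives only near the boundary. Almog \cite{A} and Helffer and Pan \cite{HP} proved decay estimates confining the order parameter to a boundary region. That this region does carry smectic order was shown in \cite{FKP}, by adapting the analysis of three dimensional superconductors by Fournais, Kachmar and Persson \cite{FKP3D}.

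\subsection{Dirichlet condition for the director field}

Let $\mathcal C(\tau)$ be the zero set of $\mathcal F_N^+$ in $H^1(\Omega;\mathbb S^2)$. By \cite{BCLP},
\[
\mathcal C(\tau)=\{QN_\tau(Q^t\,\cdot\,):Q\in SO(3)\}\,,\qquad N_\tau(x)=(\cos\tau x_3,\sin\tau x_3,0)\,.
\]
Apart from textbook facts, this is the only result that our proofs take from the literature. We regard the fields $\mb\in\mathcal C(\tau)$ as defined on $\R^3$. They form a compact subset of $C^1_{\rm loc}(\R^3;\R^3)$ and satisfy
\begin{equation}\label{eq:helix}
\Div\mb=0\,,\qquad \curl\mb=-\tau\mb\,.
\end{equation}
As in \cite{R,FKP}, the director must agree on $\partial\Omega$ with one of these fields, so the admissible class is
\[
\mathcal A=\{\nb\in H^1(\Omega;\mathbb S^2):\ \nb=\mb+\wb\ \text{ for some }\mb\in\mathcal C(\tau),\ \wb\in H^1_0(\Omega;\R^3)\}\,.
\]
The notation $\nb=\mb+\wb$ always refers to such a decomposition, with $\wb$ extended by zero outside $\Omega$. Integration by parts gives $\mathcal L(\nb)=\mathcal L(\mb)=0$ for $\nb\in\mathcal A$. The ground state energy is therefore
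\begin{equation}\label{eq:gs}
\Eg(\kappa,q,\tau,K_1,K_2,K_3)=\inf\big\{\mathcal G(\psi,\nb)+\mathcal F_N^+(\nb):(\psi,\nb)\in H^1(\Omega;\C)\times\mathcal A\big\}\,.
\end{equation}

\subsection{Boundary energy and concentration of the order parameter}

Let $0<\bb<1$, $\nu\in[0,\pi/2]$ and $\Ab_\nu(y)=(0,0,y_1\cos\nu+y_2\sin\nu)$. Denote by $d(\bb,\nu;\ell)$ the infimum of
\[
\int_{(0,\infty)\times(-\ell,\ell)^2}\Big\{|\nabla_{\Ab_\nu}u|^2-\bb|u|^2+\frac\bb2|u|^4\Big\}\,dy
\]
over the functions with $u,\nabla_{\Ab_\nu}u\in L^2$ that vanish on the four lateral faces. The surface energy density introduced in \cite{FKP3D} is
\begin{equation}\label{eq:E}
E(\bb,\nu)=\lim_{\ell\to\infty}\frac{d(\bb,\nu;\ell)}{4\ell^2}\,.
\end{equation}
We recover the existence of this limit in Lemma~\ref{lem:ball}. For $\mb\in\mathcal C(\tau)$ and $x\in\partial\Omega$, let $\nu(x;\mb)\in[0,\pi/2]$ be the angle that $\mb(x)$ makes with $\partial\Omega$. With $s$ the surface measure, put
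\[
\tilde E(\bb,\mb)=\int_{\partial\Omega}E\big(\bb,\nu(x;\mb)\big)\,ds(x)\,,\qquad
\mathfrak e_0(\bb,\tau)=\inf_{\mb\in\mathcal C(\tau)}\tilde E(\bb,\mb)\,,
\]
and let $\mathcal M(\bb,\tau)$ be the set of fields that attain the infimum.

\begin{assumption}\label{ass}~
\begin{enumerate}
\item $\Omega\subset\R^3$ is a bounded domain of class $C^1$.
\item $b>1$ and $\tau>0$ are fixed, and $\bb=1/b$.
\item The parameters $(\kappa_j,q_j,K_{1,j},K_{2,j},K_{3,j})$ satisfy
\[
\kappa_j\to\infty\,,\qquad q_j\tau=b\kappa_j^2\,,\qquad \kappa_j^{-2}\min(K_{1,j},K_{2,j},K_{3,j})\to\infty\,.
\]
\end{enumerate}
\end{assumption}

\begin{theorem}\label{thm:en}
Under Assumption~\ref{ass},
\[
\Eg(\kappa_j,q_j,\tau,K_{1,j},K_{2,j},K_{3,j})=\sqrt b\,\kappa_j\,\mathfrak e_0(\bb,\tau)+o(\kappa_j)\,.
\]
\end{theorem}

\begin{definition}\label{def:reg}
A set $D\subset\Omega$ is {\bf regular} if $D=\widetilde D\cap\Omega$ for an open set $\widetilde D\subset\R^3$ with $s(\partial\widetilde D\cap\partial\Omega)=0$.
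\end{definition}

This class contains $\Omega$. It also contains the regular domains of \cite{FKP}, for which $\partial\widetilde D$ meets $\partial\Omega$ transversally.

\begin{theorem}\label{thm:op}
Under Assumption~\ref{ass}, let $(\psi_j,\nb_j)$ be minimizers of \eqref{eq:gs}. Every subsequence has a further subsequence along which, for some $\nb_0\in\mathcal M(\bb,\tau)$, the following hold.
\begin{enumerate}
\item $\nb_j\to\nb_0$ in $H^1(\Omega;\R^3)$ and in $L^p(\Omega;\R^3)$ for all $1\le p<\infty$.
\item $\mathcal F_N^+(\nb_j)=o(\kappa_j)$.
\item For every regular $D$,
\[
\mathcal G(\psi_j,\nb_j;D)=\sqrt b\,\kappa_j\int_{\overline D\cap\partial\Omega}E\big(\bb,\nu(x;\nb_0)\big)\,ds(x)+o(\kappa_j)\,.
\]
\item For every regular $D$,
\[
\kappa_j\int_D|\psi_j|^4\,dx\to-2\sqrt b\int_{\overline D\cap\partial\Omega}E\big(\bb,\nu(x;\nb_0)\big)\,ds(x)\,.
\]
\end{enumerate}
\end{theorem}

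These statements contain Theorems~1.4 and~1.6 of \cite{FKP}.\footnote{We refer throughout to the arXiv version. Its local energy formula is printed with $\nabla-iq\tau\nb$. This is a misprint for $\nabla-iq\nb$, which is what the functional and the proof there use.} There the boundary is of class $C^{2,\alpha}$, the three elastic constants are comparable and much larger than $\kappa^3|\ln\kappa|^2$, and the gradients of the directors converge in $L^2_{\rm loc}$ and in $L^r$ for $r<2$. The iterated limit of \cite[Theorem~1.8]{FKP} follows as well.

\begin{corollary}\label{cor}
With $\Omega,b,\tau$ as above and $q\tau=b\kappa^2$,
\[
\lim_{\kappa\to\infty}\ \lim_{\min(K_1,K_2,K_3)\to\infty}\frac{\Eg(\kappa,q,\tau,K_1,K_2,K_3)}{\sqrt{q\tau}}=\mathfrak e_0(\bb,\tau)\,.
\]
\end{corollary}

We do not revisit \cite[Theorem~1.3]{FKP}, a separate compactness result that serves to motivate the class $\mathcal A$.

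\begin{remark}
Let $\zeta(\nu)$ be the bottom of the spectrum of $-\nabla_{\Ab_\nu}^2$ in $\{y_1>0\}$ with the Neumann condition. By \cite{FKP3D}, $E(\bb,\nu)<0$ exactly when $\zeta(\nu)<\bb$. Thus the smectic layer lies along $\{x\in\partial\Omega:\zeta(\nu(x;\nb_0))<\bb\}$. Further properties of $E$ are in \cite{FMP}. None of this is used below.
\end{remark}

\subsection{The method and earlier work}

The proof in \cite{FKP} is the only earlier one that we know. Its upper bound comes from a trial state glued from half-space minimizers, whose existence and decay are taken from \cite{FKP3D}. Its lower bound uses partitions of unity in the bulk and on the boundary, curvilinear coordinates, a gauge construction in each cell, and three small parameters tuned to $\kappa$. Concentration is then deduced from the energy.

We prove concentration first and obtain the energy as the total mass. Let $h=(q\tau)^{-1/2}$. The argument has three steps.
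\begin{enumerate}
\item Integrations by parts over all of $\Omega$ show that $\psi$ lives at distance $O(h)$ from the boundary and that $\|D\wb\|_2^2=o(h)$.
\item By Fubini's theorem, this bound makes $D\wb$ disappear in the blow-up at scale $h$ around almost every boundary point.
\item The integral of $|\psi|^4$ over a ball is trapped between the ground state energies of two concentric balls. We average this over the center of the ball.
\end{enumerate}
The last two steps apply equally to a fixed director in $\mathcal C(\tau)$, so no separate upper bound is needed.

The tools have precedents. Lemma~\ref{lem:coer} was proved, with another constant, by Raymond \cite[Section~5.1]{R} when $\tau^2$ is not a Dirichlet eigenvalue of $-\Delta$. We remove that restriction with the classical virial identity, which Chae and Constantin \cite{CC} applied to Beltrami fields. Lemma~\ref{lem:spec} is a form of the standard commutator bound for magnetic Laplacians, see \cite{AHS}. Local comparison of a minimizer with a model problem appears in Sandier and Serfaty \cite{SS1}, and the cut-off argument for the upper bound on $\int|\psi|^4$ is used in \cite{HK,FKP}. Lemma~\ref{lem:ball} is the usual subadditivity argument for thermodynamic limits, compare \cite{FKP3D}. Averaging blow-ups over their centers follows an idea of \cite{AM,SS2}. Rough fields are replaced by their averages on small cells in \cite{FKP} and, in two dimensions, in \cite{KW}.

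Throughout, $C$ denotes constants depending only on $\Omega$, $b$ and $\tau$, and $B_R=B(0,R)$. We always assume $q\tau=b\kappa^2$, so that
\[
h^{-1}=\sqrt b\,\kappa\,,\qquad h^2\kappa^2=\bb\,,\qquad h^2q=\tau^{-1}\,.
\]

\section{Behavior of the director field}

The Oseen-Frank energy controls the distance from $\nb$ to $\mathcal C(\tau)$.

\begin{lemma}\label{lem:coer}
Let $\rho=\sup_{x\in\Omega}|x|$. For every $\nb=\mb+\wb\in\mathcal A$,
\[
\min(K_1,K_2,K_3)\,\|D\wb\|_2^2\le(1+2\rho\tau)^2\,\mathcal F_N^+(\nb)\,.
\]
\end{lemma}

\begin{proof}
Put $S^2=\|\Div\wb\|_2^2+\|\curl\wb+\tau\wb\|_2^2$. By \eqref{eq:helix}, we may replace $\wb$ by $\nb$ in this expression. Since $|\nb|=1$, we have $|\curl\nb+\tau\nb|^2=|\nb\cdot\curl\nb+\tau|^2+|\nb\times\curl\nb|^2$. Hence $\min(K_1,K_2,K_3)S^2\le\mathcal F_N^+(\nb)$.

It remains to show that $\|D\wb\|_2\le(1+2\rho\tau)S$ for all $\wb\in H^1_0$, and by density we may take $\wb\in C_c^\infty(\Omega;\R^3)$. Integrate the identity
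\[
\Div\Big(\wb\otimes\wb-\tfrac12|\wb|^2\,{\rm Id}\Big)=(\Div\wb)\,\wb+(\curl\wb+\tau\wb)\times\wb
\]
against the vector field $x$. The left side gives $\frac12\|\wb\|_2^2$. The two terms on the right are orthogonal, so they give at most $\rho S\|\wb\|_2$. Thus $\|\wb\|_2\le2\rho S$, and
\[
\|D\wb\|_2=\big(\|\Div\wb\|_2^2+\|\curl\wb\|_2^2\big)^{1/2}\le S+\tau\|\wb\|_2\le(1+2\rho\tau)S\,.\qedhere
\]
\end{proof}

\begin{remark}\label{rem:exist}
The infimum in \eqref{eq:gs} is attained. Indeed, a minimizing sequence is bounded in $H^1\times H^1$, by the bound $\mathcal G\ge-\kappa^2|\Omega|/2$, Lemma~\ref{lem:coer} and $|\nb|=1$. The class $\mathcal A$ contains the weak limits because $\mathcal C(\tau)$ is compact. The terms with derivatives are squared $L^2$ norms of weakly convergent quantities, and the others converge by Rellich's theorem. In the same way, $\mathcal G(\cdot,\nb)$ has a minimizer for each $\nb\in\mathcal A$.
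\end{remark}

\section{Preliminaries}

For $\lambda>0$, an open set $U\subset\R^3$ and $\Ab\in L^\infty_{\rm loc}(\R^3;\R^3)$, let
\[
G_\lambda(u)=G_\lambda(u;\Ab,U)=\int_U\Big\{|\nabla_\Ab u|^2-\lambda|u|^2+\frac\lambda2|u|^4\Big\}\,dy\,.
\]
For an open set $V\subset\R^3$, define the local ground state energy
\[
I(V;\Ab,U)=\inf\big\{G_\bb(v;\Ab,U):v\in H^1(U)\text{ has bounded support, }v=0\text{ a.e.\ in }U\setminus V\big\}\,.
\]
It is nonpositive. It does not change if a smooth gradient is added to $\Ab$ (multiply $v$ by a phase) or if $\Ab$ is replaced by $-\Ab$ (conjugate $v$).

The truncation $v\mapsto v/\max(1,|v|)$ does not increase $|\nabla_\Ab v|$, and it strictly lowers $-|v|^2+\frac12|v|^4$ where $|v|>1$. So we may restrict the infimum to competitors with $|v|\le1$.

\subsection{Local bounds for order parameters}

\begin{lemma}\label{lem:id}
Let $U$ be bounded and let $u$ minimize $G_\lambda(\cdot\,;\Ab,U)$ in $H^1(U)$. Then $|u|\le1$, and for all real Lipschitz functions $\phi,\chi$,
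\begin{gather}
\int_U\phi\,\big(|\nabla_\Ab u|^2-\lambda|u|^2+\lambda|u|^4\big)=-\re\int_U\overline u\,\nabla\phi\cdot\nabla_\Ab u\,,\label{eq:test}\\
G_\lambda(\chi u)=\int_U|\nabla\chi|^2|u|^2-\frac\lambda2\int_U\big(1-(1-\chi^2)^2\big)|u|^4\,.\label{eq:cut}
\end{gather}
In particular, $G_\lambda(u)=-\frac\lambda2\int_U|u|^4$.
\end{lemma}

\begin{proof}
Truncation gives $|u|\le1$. Formula \eqref{eq:test} says that the derivative of $G_\lambda$ at $u$ in the direction $\phi u$ vanishes. For \eqref{eq:cut}, expand $|\nabla_\Ab(\chi u)|^2$ and use \eqref{eq:test} with $\phi=\chi^2$.
\end{proof}

\begin{lemma}\label{lem:trap}
Let $U$ be bounded and let $u$ minimize $G_\bb(\cdot\,;\Ab,U)$ in $H^1(U)$. For $R\ge4$,
\[
-I(B_{R-\sqrt R};\Ab,U)-CR^{3/2}\le\frac\bb2\int_{U\cap B_R}|u|^4\le-I(B_{R+\sqrt R};\Ab,U)+CR^{3/2}\,.
\]
\end{lemma}

\begin{proof}
We use radial cut-offs that pass linearly between $0$ and $1$ across a shell of width $\sqrt R$. They satisfy $\int|\nabla\chi|^2\le CR^{3/2}$.

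Take first $\chi=1$ in $B_R$ and $\chi=0$ outside $B_{R+\sqrt R}$. By \eqref{eq:cut},
\[
I(B_{R+\sqrt R};\Ab,U)\le G_\bb(\chi u)\le CR^{3/2}-\frac\bb2\int_{U\cap B_R}|u|^4\,.
\]
Take next $\chi=0$ in $B_{R-\sqrt R}$ and $\chi=1$ outside $B_R$. If $v$ is a competitor for $I(B_{R-\sqrt R};\Ab,U)$, then $G_\bb(u)\le G_\bb(\chi u+v)=G_\bb(\chi u)+G_\bb(v)$. By \eqref{eq:cut} again,
\[
-G_\bb(v)\le G_\bb(\chi u)-G_\bb(u)\le CR^{3/2}+\frac\bb2\int_{U\cap B_R}|u|^4\,.\qedhere
\]
\end{proof}

\subsection{A spectral estimate}

\begin{lemma}\label{lem:spec}
Let $U$ be bounded, $\Ab\in H^1\cap L^\infty(U;\R^3)$ and $\Xb\in C^1(\overline U;\mathbb S^2)$. For all $u\in H^1_0(U)$,
\[
\int_U(\Xb\cdot\curl\Ab)\,|u|^2\le\|\nabla_\Ab u\|_2^2+\|\curl\Xb\|_\infty\|u\|_2\|\nabla_\Ab u\|_2\,.
\]
\end{lemma}

\begin{proof}
Since $H_0^1\subset L^4$, we may assume by density that $u\in C_c^\infty(U)$. The product rule gives
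\[
|u|^2\curl\Ab=\im\big(\overline{\nabla_\Ab u}\times\nabla_\Ab u\big)-\curl\im\big(\overline u\,\nabla_\Ab u\big)\,.
\]
Integrate against $\Xb$, move the last curl onto $\Xb$, and use $|\overline z\times z|=2|\re z\times\im z|\le|z|^2$ for $z\in\C^3$.
\end{proof}

\subsection{Reduced Ginzburg-Landau energy}

Let $\R^3_+=\{y_1>0\}$ and $I_\nu(V)=I(V;\Ab_\nu,\R^3_+)$. We first show that $E$ can be computed with balls.

\begin{lemma}\label{lem:ball}
For every $\nu\in[0,\pi/2]$, the limit \eqref{eq:E} exists, $-CR^2\le I_\nu(B_R)\le0$ for all $R>0$, and
\[
\lim_{R\to\infty}\frac{I_\nu(B_R)}{\pi R^2}=E(\bb,\nu)\,.
\]
\end{lemma}

\begin{proof}
{\it Step 1.} Let $Z_\ell=\R\times(-\ell,\ell)^2$. Cutting off at large $y_1$ shows that $d(\bb,\nu;\ell)=I_\nu(Z_\ell)$. Let $v$ be a competitor for $I_\nu(Z_\ell)$ with $|v|\le1$, and put $u=\min(1,y_1)v$. Lemma~\ref{lem:spec}, with the constant unit vector $\Xb=\curl\Ab_\nu$, gives $\|u\|_2\le\|\nabla_{\Ab_\nu}u\|_2$. The set $Z_\ell\cap\{0<y_1<1\}$ has volume $4\ell^2$, so $\|v\|_2\le\|\nabla_{\Ab_\nu}v\|_2+4\ell$. As $\bb<1$,
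\[
I_\nu(B_\ell)\ge I_\nu(Z_\ell)\ge\min_{\xi\ge0}\big(\xi^2-\bb(\xi+4\ell)^2\big)\ge-C\ell^2\,.
\]
In particular, $E_*=\inf_{\ell>0}I_\nu(Z_\ell)/(4\ell^2)$ is finite.

{\it Step 2.} Let $V$ be one of the sets $Z_1$, $B_1$ and $W=Z_1\setminus\overline{B_1}$. Its section by $\{y_1=0\}$ has area $a(V)=4$, $\pi$ and $4-\pi$ respectively. Fix $\ell$ and a competitor $v$ for $I_\nu(Z_\ell)$, supported in a box $[0,T]\times[-\ell,\ell]^2$. For $z\in\{0\}\times(2\ell\mathbb Z)^2$, the functions $e^{i\Ab_\nu(z)\cdot y}v(y-z)$ have the same energy as $v$ and live in non-overlapping boxes. The number of these boxes contained in $RV$ is $(a(V)+o(1))R^2/(4\ell^2)$ as $R\to\infty$. Add the corresponding functions, and then optimize in $v$ and $\ell$, to get
\[
\limsup_{R\to\infty}R^{-2}I_\nu(RV)\le a(V)E_*\,.
\]
For $V=Z_1$, this shows that the limit \eqref{eq:E} exists and equals $E_*$. For $V=B_1$, it is the required upper bound. For $V=W$, it gives the lower bound, since
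\[
4R^2E_*\le I_\nu(Z_R)\le I_\nu(B_R)+I_\nu(RW)\le I_\nu(B_R)+(4-\pi)R^2E_*+o(R^2)\,.\qedhere
\]
\end{proof}

On a fixed ball, the energy is stable under perturbations of the potential and of the domain.

\begin{lemma}\label{lem:stab}
Fix $R>0$. Suppose that $\Ab_j\to\Ab_\nu$ in $L^2(B_R)$, and that the open sets $U_j$ agree with $\R^3_+$ in $B_{R+1}\cap\{|y_1|>\varepsilon_j\}$, where $0<\varepsilon_j\to0$. Then $I(B_R;\Ab_j,U_j)\to I_\nu(B_R)$.
\end{lemma}

\begin{proof}
Only competitors with $|v|\le1$ and nonpositive energy matter. Their magnetic gradient has $L^2$ norm at most $|B_R|^{1/2}$, and exchanging $\Ab_j$ and $\Ab_\nu$ changes this norm by at most $\|\Ab_j-\Ab_\nu\|_{L^2(B_R)}$. We may therefore assume that $\Ab_j=\Ab_\nu$.

Extend a competitor for $I_\nu(B_R)$ evenly across $\{y_1=0\}$ and restrict it to $U_j$. Its energy in $U_j$ tends to its energy in $\R^3_+$. Hence $\limsup_j I(B_R;\Ab_\nu,U_j)\le I_\nu(B_R)$.

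Conversely, let $v$ be a competitor for $I(B_R;\Ab_\nu,U_j)$, extended by zero. Then
\[
e^{-i\varepsilon_jy_3\cos\nu}\,v(y_1+\varepsilon_j,y_2,y_3)\,,\qquad y\in\R^3_+\,,
\]
is a competitor for $I_\nu(B_R)$, and its energy is that of $v$ in $\{y_1>\varepsilon_j\}$. The discarded part of $U_j\cap B_R$ has volume at most $2\pi R^2\varepsilon_j$, and the energy density is at least $-\frac12$. Hence $I_\nu(B_R)\le I(B_R;\Ab_\nu,U_j)+\pi R^2\varepsilon_j$.
\end{proof}

In particular, $I_\nu(B_R)$ is continuous in $\nu$. By Lemma~\ref{lem:ball}, $E(\bb,\cdot)$ is then a bounded Borel function, which is all that we need.

\subsection{Geometry of the boundary}

For $x\in\Omega$ and $r>0$, let $t(x)=\dist(x,\partial\Omega)$ and
\[
\chi_r(x)=\min\big(1,t(x)/r\big)\,.
\]
Since $\partial\Omega$ is a compact $C^1$ surface,
\begin{equation}\label{eq:geom}
|\{x\in\Omega:t(x)<r\}|\le Cr\,,\qquad s\big(\partial\Omega\cap B(x,r)\big)\le Cr^2\,.
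\end{equation}
Moreover, for $\phi\in C(\overline\Omega)$ we have, as $r\to0$ and uniformly in $x\in\Omega$,
\begin{equation}\label{eq:kernel}
\frac1{\pi r^2}\int_{\partial\Omega\cap B(x,r)}\phi\,ds=\big(1-\chi_r(x)^2\big)\phi(x)+o(1)\,.
\end{equation}
Indeed, if $t(x)\ge r$, both the integral and $1-\chi_r(x)^2$ vanish. Otherwise, let $p$ be a boundary point nearest to $x$, so that $x-p$ is normal to $\partial\Omega$. In $B(p,2r)$ the boundary is a graph of slope $o(1)$ over the tangent plane at $p$, uniformly in $p$. The part lying in $B(x,r)$ thus has area $\pi(r^2-t(x)^2)+o(r^2)$, and $\phi=\phi(x)+o(1)$ on it.

\section{The bulk estimate}

The next lemma confines the order parameter to the boundary layer, up to an error controlled by the director.

\begin{lemma}\label{lem:bulk}
Let $\nb=\mb+\wb\in\mathcal A$ and let $\psi$ minimize $\mathcal G(\cdot,\nb)$. If $h$ is small enough, depending only on $b$ and $\tau$, then for all $r>0$,
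\begin{equation}\label{eq:bulk}
\|\chi_r\psi\|_2^2\le C\Big(\frac{h^2}r+\|D\wb\|_2^2\Big)\,,\qquad
\|\psi\|_2^2\le C\big(h+\|D\wb\|_2^2\big)\,.
\end{equation}
\end{lemma}

\begin{proof}
Let $u=\chi_r\psi\in H^1_0(\Omega)$. By \eqref{eq:cut} and \eqref{eq:geom}, $\mathcal G(u,\nb)\le\|\nabla\chi_r\|_2^2\le C/r$. Hence
\[
h^2\|\nabla_{q\nb}u\|_2^2\le\bb\|u\|_2^2+Ch^2/r\,.
\]
Apply Lemma~\ref{lem:spec} with $\Ab=q\nb$ and $\Xb=-\mb$. By \eqref{eq:helix}, $h^2\,\Xb\cdot\curl\Ab=1-\tau^{-1}\mb\cdot\curl\wb$ and $|\curl\Xb|=\tau$. Since $|u|\le1$, we obtain
\begin{align*}
\|u\|_2^2&\le h^2\|\nabla_{q\nb}u\|_2^2+\tau h^2\|u\|_2\|\nabla_{q\nb}u\|_2+\tau^{-1}\|\curl\wb\|_2\|u\|_2\\
&\le(\bb+2\tau h)\|u\|_2^2+Ch^2/r+\tau^{-1}\|D\wb\|_2\|u\|_2\,.
\end{align*}
As $\bb<1$, Young's inequality gives the first estimate. For the second, take $r=h$ and use $\|\psi\|_2^2\le|\{t<h\}|+\|\chi_h\psi\|_2^2$.
\end{proof}

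\begin{prop}\label{prop:apriori}
Under Assumption~\ref{ass}, let $(\psi_j,\nb_j)$ be minimizers of \eqref{eq:gs}, with $\nb_j=\mb_j+\wb_j$. Then $\|D\wb_j\|_2^2=o(h_j)$, where $h_j=(q_j\tau)^{-1/2}$.
\end{prop}

\begin{proof}
The pair $(0,\mb_j)$ has zero energy, so $\mathcal F_N^+(\nb_j)\le-\mathcal G(\psi_j,\nb_j)\le\kappa_j^2\|\psi_j\|_2^2$. Since $\psi_j$ minimizes $\mathcal G(\cdot,\nb_j)$, Lemmas~\ref{lem:coer} and~\ref{lem:bulk} give
\[
\|D\wb_j\|_2^2\le\frac{C\kappa_j^2}{\min(K_{1,j},K_{2,j},K_{3,j})}\big(h_j+\|D\wb_j\|_2^2\big)\,.
\]
The prefactor tends to zero.
\end{proof}

\section{The surface energy}

The elastic constants play no role in this section, whose aim is the following result.

\begin{theorem}\label{thm:surf}
Let $\kappa_j\to\infty$ and $q_j\tau=b\kappa_j^2=h_j^{-2}$. Suppose that $\nb_j=\mb_j+\wb_j\in\mathcal A$ satisfies
\[
\mb_j\to\nb_0\ \text{ in }C^1_{\rm loc}(\R^3;\R^3)\,,\qquad\|D\wb_j\|_2^2=o(h_j)\,,
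\]
and that $\psi_j$ minimizes $\mathcal G(\cdot,\nb_j)$. Then, for every regular $D$,
\[
\lim_{j\to\infty}h_j\,\mathcal G(\psi_j,\nb_j;D)=-\lim_{j\to\infty}\frac{\bb}{2h_j}\int_D|\psi_j|^4\,dx=\int_{\overline D\cap\partial\Omega}E\big(\bb,\nu(x;\nb_0)\big)\,ds(x)\,.
\]
\end{theorem}

These hypotheses are in force until the end of the section. We abbreviate
\[
\theta_j=\frac{\bb}{2h_j}|\psi_j|^4\,,\qquad E_0(p)=E\big(\bb,\nu(p;\nb_0)\big)\quad(p\in\partial\Omega)\,.
\]

\subsection{Averages over boundary balls}

To a function $f_j$ on $\Omega$ we associate the boundary density
\[
\langle f_j\rangle_R(p)=\frac1{\pi R^2h_j^2}\int_{\Omega\cap B(p,Rh_j)}f_j\,dx\,,\qquad p\in\partial\Omega\,.
\]

\begin{lemma}\label{lem:av}
If $0\le f_j\le h_j^{-1}|\psi_j|^2$, then $0\le\langle f_j\rangle_R\le2R$, and for every $\phi\in C(\overline\Omega)$,
\[
\limsup_{j\to\infty}\Big|\int_\Omega\phi f_j\,dx-\int_{\partial\Omega}\phi\,\langle f_j\rangle_R\,ds\Big|\le\frac CR\|\phi\|_\infty\,.
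\]
\end{lemma}

\begin{proof}
The first claim follows from $|\psi_j|\le1$. By \eqref{eq:bulk}, we have $\int_\Omega f_j=O(1)$ and $\int_\Omega\chi_{Rh_j}^2f_j\le C/R+o(1)$. By Fubini's theorem and \eqref{eq:kernel},
\[
\int_{\partial\Omega}\phi\,\langle f_j\rangle_R\,ds=\int_\Omega\big(1-\chi_{Rh_j}^2\big)\phi f_j\,dx+o(1)\,.\qedhere
\]
\end{proof}

\subsection{Blow-up at the boundary}

\begin{lemma}\label{lem:blow}
We have $\displaystyle\lim_{R\to\infty}\ \limsup_{j\to\infty}\big\|\langle\theta_j\rangle_R+E_0\big\|_{L^1(\partial\Omega)}=0$.
\end{lemma}

\begin{proof}
{\it Step 1. Choice of the points.} Fix $R\ge4$ and pass to a subsequence that realizes the $\limsup$. By Fubini's theorem and \eqref{eq:geom},
\[
\int_{\partial\Omega}\int_{B_{2R}}|(D\wb_j)(p+h_jy)|^2\,dy\,ds(p)\le CR^2h_j^{-1}\|D\wb_j\|_2^2\to0\,.
\]
Along a further subsequence, the inner integral tends to zero for almost every $p$. Fix such a point, and let $\nu=\nu(p;\nb_0)$. Rotate the axes so that the inner normal at $p$ is $(1,0,0)$ and $\nb_0(p)$ is parallel to $\curl\Ab_\nu=(\sin\nu,-\cos\nu,0)$.

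{\it Step 2. Rescaling.} Put
\[
U_j=h_j^{-1}(\Omega-p)\,,\qquad u_j(y)=\psi_j(p+h_jy)\,,\qquad\Ab_j(y)=\frac{(\mb_j+\wb_j)(p+h_jy)}{\tau h_j}\,.
\]
Then $u_j$ minimizes $G_\bb(\cdot\,;\Ab_j,U_j)$, and
\[
\langle\theta_j\rangle_R(p)=\frac1{\pi R^2}\,\frac\bb2\int_{U_j\cap B_R}|u_j|^4\,dy\,.
\]
By Step~1, $D\Ab_j\to\tau^{-1}D\nb_0(p)$ in $L^2(B_{2R})$. By Poincar\'e's inequality, $\Ab_j$ minus its mean converges in $L^2(B_{2R})$ to the linear field $\tau^{-1}D\nb_0(p)\,y$. This field has curl $-\nb_0(p)=\pm\curl\Ab_\nu$, so it differs from $\pm\Ab_\nu$ by the gradient of a polynomial. Constants, gradients and the sign do not affect $I$. Since $\Omega$ is of class $C^1$, the sets $U_j$ satisfy the hypothesis of Lemma~\ref{lem:stab}. Therefore
\[
I(B_\ell;\Ab_j,U_j)\to I_\nu(B_\ell)\qquad\text{for }0<\ell\le2R\,.
\]

{\it Step 3. Conclusion.} Lemma~\ref{lem:trap} now gives
\[
\limsup_{j\to\infty}\big|\langle\theta_j\rangle_R(p)+E_0(p)\big|\le\delta_R(\nu):=\max_\pm\Big|\frac{I_\nu(B_{R\pm\sqrt R})}{\pi R^2}-E(\bb,\nu)\Big|+\frac C{\sqrt R}\,.
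\]
Since $0\le\langle\theta_j\rangle_R\le2R$, the reverse Fatou lemma yields
\[
\limsup_{j\to\infty}\big\|\langle\theta_j\rangle_R+E_0\big\|_{L^1(\partial\Omega)}\le\int_{\partial\Omega}\delta_R\big(\nu(p;\nb_0)\big)\,ds(p)\,.
\]
By Lemma~\ref{lem:ball}, the functions $\delta_R$ are uniformly bounded and tend to zero pointwise as $R\to\infty$. Dominated convergence completes the proof.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:surf}}

{\it Step 1. The $L^4$ norm.} Lemmas~\ref{lem:av} and~\ref{lem:blow} show that
\[
\int_\Omega\phi\,\theta_j\,dx\to-\int_{\partial\Omega}\phi\,E_0\,ds\qquad\text{for all }\phi\in C(\overline\Omega)\,.
\]
This is weak convergence of positive measures on $\R^3$, and the limit gives no mass to $\partial\widetilde D$. Hence the masses of $\widetilde D$ converge. The sets $\widetilde D\cap\partial\Omega$ and $\overline D\cap\partial\Omega$ differ by a subset of $\partial\widetilde D\cap\partial\Omega$, so
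\[
\int_D\theta_j\,dx\to-\int_{\overline D\cap\partial\Omega}E_0\,ds\,.
\]

{\it Step 2. The local energy.} Let $g_j=h_j\big(|\nabla_{q_j\nb_j}\psi_j|^2-\kappa_j^2|\psi_j|^2+\kappa_j^2|\psi_j|^4\big)$. Then
\[
h_j\,\mathcal G(\psi_j,\nb_j;D)=\int_Dg_j\,dx-\int_D\theta_j\,dx\,,
\]
and it remains to prove that $\int_Dg_j\to0$. Since $\mathcal G(\psi_j,\nb_j)\le0$, we have $\|\nabla_{q_j\nb_j}\psi_j\|_2\le\kappa_j\|\psi_j\|_2$. For Lipschitz $\phi$, \eqref{eq:test} and \eqref{eq:bulk} thus give
\begin{equation}\label{eq:g}
\Big|\int_\Omega\phi\,g_j\,dx\Big|\le\|\nabla\phi\|_\infty\,h_j\kappa_j\|\psi_j\|_2^2\to0\,.
\end{equation}
For $\varepsilon>0$ let $\phi_\varepsilon=\big(1-\dist(\cdot,\partial\widetilde D)/\varepsilon\big)_+$. Both $\phi_\varepsilon$ and $(1-\phi_\varepsilon)\mathbf 1_{\widetilde D}$ are Lipschitz. Also $g_j\ge-h_j^{-1}|\psi_j|^2$, so $|g_j|\le g_j+2h_j^{-1}|\psi_j|^2$. Consequently
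\[
\Big|\int_Dg_j\Big|\le\Big|\int_D(1-\phi_\varepsilon)g_j\Big|+\int_\Omega\phi_\varepsilon g_j+2\int_\Omega\phi_\varepsilon\,h_j^{-1}|\psi_j|^2\,.
\]
Apply \eqref{eq:g} to the first two terms, and Lemma~\ref{lem:av} with $f_j=h_j^{-1}|\psi_j|^2$ to the third. This gives
\[
\limsup_{j\to\infty}\Big|\int_Dg_j\Big|\le4R\int_{\partial\Omega}\phi_\varepsilon\,ds+\frac CR\,.
\]
As $\varepsilon\to0$, the boundary integral tends to $s(\partial\widetilde D\cap\partial\Omega)=0$. Then let $R\to\infty$.\qed

\section{Proof of the main theorems}

\subsection{Proof of Theorems~\ref{thm:en} and~\ref{thm:op}}

Let $(\psi_j,\nb_j)$ be minimizers of \eqref{eq:gs}, which exist by Remark~\ref{rem:exist}, and write $\nb_j=\mb_j+\wb_j$. From any subsequence, extract one along which $\mb_j$ converges in $C^1_{\rm loc}$ to some $\nb_0\in\mathcal C(\tau)$. By Proposition~\ref{prop:apriori} and Poincar\'e's inequality, $\nb_j\to\nb_0$ in $H^1(\Omega;\R^3)$. Since $|\nb_j|=1$, the convergence also holds in $L^p$ for $p<\infty$. This is assertion~1 of Theorem~\ref{thm:op}.

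Proposition~\ref{prop:apriori} also allows us to apply Theorem~\ref{thm:surf}. Since $h_j^{-1}=\sqrt b\,\kappa_j$ and $\bb/(2h_j)=\kappa_j/(2\sqrt b)$, we obtain assertions~3 and~4. For $D=\Omega$ we get
\[
h_j\,\mathcal G(\psi_j,\nb_j)\to\tilde E(\bb,\nb_0)\,.
\]

Now fix any $\mb\in\mathcal C(\tau)$. Since $\mathcal F_N^+(\mb)=0$, minimality gives
\[
\mathcal G(\psi_j,\nb_j)+\mathcal F_N^+(\nb_j)\le\min_{\psi}\mathcal G(\psi,\mb)\,.
\]
Multiply by $h_j$ and apply Theorem~\ref{thm:surf} on the right, to the constant sequence of directors $\mb$. We find
\[
\tilde E(\bb,\nb_0)+\limsup_{j\to\infty}h_j\,\mathcal F_N^+(\nb_j)\le\tilde E(\bb,\mb)\,.
\]
As $\mathcal F_N^+\ge0$ and $\mb$ is arbitrary, $\nb_0\in\mathcal M(\bb,\tau)$. The choice $\mb=\nb_0$ gives assertion~2, and Theorem~\ref{thm:op} is proved.

Along the extracted subsequence, $h_j\Eg$ tends to $\tilde E(\bb,\nb_0)=\mathfrak e_0(\bb,\tau)$. The initial subsequence was arbitrary, so the whole sequence converges. This proves Theorem~\ref{thm:en}.\qed

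\subsection{Proof of Corollary~\ref{cor}}

The energy $\Eg$ is nonpositive and nondecreasing in each $K_i$. It therefore has a finite limit $L(\kappa)$ as $\min(K_1,K_2,K_3)\to\infty$. Given $\kappa_j\to\infty$, choose $K_{i,j}\ge\kappa_j^3$ so large that $\Eg$ is within $1$ of $L(\kappa_j)$, and apply Theorem~\ref{thm:en}.\qed

\end{document}
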